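\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sd}{\overline{\mathbb{R}^d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}

\title[Fatou components of uniformly quasiregular maps]{Wandering, parabolic and hollow Fatou components of uniformly quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Sullivan's theorem which is valid in every dimension: the orbit of a wandering Fatou component of a uniformly quasiregular map of the $d$-sphere must accumulate at a branch point. For maps of transcendental type, it must accumulate at a branch point or at infinity.

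By the same method we show that every parabolic basin has a Fatou coordinate, which semiconjugates the map to a parabolic uniformly quasiconformal homeomorphism of $\R^d$. It follows that if a map of the sphere is not injective on an invariant Fatou component, then each reduced Betti number of that component is zero or infinite. In particular, if the component is hollow, then it has infinitely many complementary components. Finally, we deduce that the Julia set is never a closed orientable manifold of codimension two or more. This answers a question of Fletcher and Martin.
\end{abstract}
\maketitle

\section{Introduction}
The components of the Fatou set of a rational map are governed by three classical theorems. No component is wandering \cite{Sul}. On a parabolic basin the map is modelled by a translation of the plane. A periodic component which is not a rotation domain has either one or infinitely many complementary components. We refer to \cite{Mil} for background on complex dynamics.

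It is natural to ask what can be said in more than two real dimensions. Nicks and Sixsmith \cite{NS} took up this question for quasiregular maps of $\R^d$ of \emph{transcendental type}, that is, with an essential singularity at infinity. They called a domain \emph{hollow} if it has a bounded complementary component, and showed that bounded hollow components wander and escape, like the multiply connected Fatou components studied by Baker \cite{Bak}. In this paper we consider components which do not approach an essential singularity. We obtain versions of all three theorems above, under the assumption that the dilatation of the iterates is bounded.

Throughout, $d\geq 2$ and $f$ is either a quasiregular self-map of $\Sd=\R^d\cup\{\infty\}$ of degree at least two, or a quasiregular self-map of $\R^d$ of transcendental type. Following Iwaniec and Martin \cite{IM}, we say that $f$ is \emph{uniformly quasiregular} if there exists $K\geq 1$ such that every iterate $f^k$ is $K$-quasiregular. The \emph{Fatou set} $F(f)$ is then the largest open set on which the iterates form a normal family, and the \emph{Julia set} $J(f)$ is its complement. For maps of $\Sd$ this agrees with the definition by capacity which is used in \cite{NS}; see \cite{Ber}.

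If $U$ is a component of $F(f)$, then $U_k$ denotes the component which contains $f^k(U)$. We call $U$ \emph{invariant} if $U_1=U$, and \emph{wandering} if the components $U_k$, $k \geq 0$, are all different. We write $\omega(U)$ for the set of limit points in $\Sd$ of the orbits of points of $U$. The \emph{branch set} $B_f$ consists of the points at which $f$ is not locally injective, and we put
$$
P_\infty(f)=\bigcap_{m\geq 1}\overline{\bigcup_{k\geq m}f^k(B_f)}.
$$

Our main result is as follows.
\begin{theorem}
\label{Twandering}
Suppose that $f$ is uniformly quasiregular, and that $U$ is a wandering component of $F(f)$.
\begin{enumerate}[(a)]
\item If $f$ is a map of $\Sd$, then $\omega(U)$ contains a point of $B_f\cap P_\infty(f)$.
\item If $f$ is of transcendental type, then $\omega(U)$ contains $\infty$ or a point of $B_f$.
\end{enumerate}
\end{theorem}

No assumption is made about the shape of $U$, the size of $\omega(U)$, or the behaviour of $f$ near $\omega(U)$.

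\begin{corollary}
\label{Cwandering}
Suppose that $f$ is uniformly quasiregular. Then no orbit in a wandering component converges to a periodic cycle. If $f$ is a map of $\Sd$ and $J(f)\cap B_f\cap P_\infty(f)=\emptyset$, in particular if $J(f)$ contains no branch point, then $f$ has no wandering component.
\end{corollary}

\begin{remark}\normalfont
In the plane more is known. The statement about periodic cycles is due, for holomorphic maps, to P\'erez-Marco \cite{PM}. Recently Ye \cite{Ye} found a proof of Sullivan's theorem by hyperbolic area, and Prochorov, Rempe and Waterman \cite{PRW} and Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU} showed that entire functions have no wandering domains with bounded orbit. Neither quasiconformal deformation nor the hyperbolic metric of a punctured domain is available when $d\geq 3$. We stress that Theorem~\ref{Twandering} is not the full statement of Sullivan's theorem: it does not exclude wandering components which do accumulate on the branch set.
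\end{remark}

We turn next to invariant components. We call such a component $U$ a \emph{parabolic basin} if every limit function of the iterates in $U$ is a constant in $\partial U$. If $f$ is of transcendental type, then we also require these constants to be finite. We do not assume that there is only one such constant.

\begin{theorem}
\label{Tparabolic}
Suppose that $f$ is uniformly quasiregular, and that $U$ is a parabolic basin. Then there exist a quasiregular map $\Phi:U\to\R^d$, a homeomorphism $\phi$ of $\R^d$ and a domain $Y\subset U$ such that:
\begin{enumerate}[(a)]
\item the maps $\phi^k$, $k\in\mathbb{Z}$, are all $K$-quasiconformal, and $\phi^k\to\infty$ locally uniformly as $|k|\to\infty$;
\item $\Phi\circ f=\phi\circ\Phi$ in $U$;
\item $f(Y)\subset Y$, and $\Phi$ is injective in $Y$;
\item each compact subset of $U$ is mapped into $Y$ by an iterate of $f$, and each compact subset of $\R^d$ is mapped into $\Phi(Y)$ by an iterate of $\phi$.
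\end{enumerate}
If $f$ is a map of $\Sd$, then also $\Phi(U)=\R^d$, and $U$ contains a branch point.
\end{theorem}

\begin{remark}\normalfont
For a rational map, $\Phi$ is the Fatou coordinate and $\phi(z)=z+1$. Hinkkanen, Martin and Mayer \cite{HMM} showed by example that in higher dimensions the model $\phi$ cannot always be taken to be a translation. The main point of Theorem~\ref{Tparabolic} is that the model space is the whole of $\R^d$. This should be compared with the work of Fletcher \cite{Fle}, who constructed uniformly quasiregular self-maps of the ball for which the hyperbolic distance between successive points of an orbit does not tend to zero.
\end{remark}

Our third result concerns the topology of invariant components. In keeping with \cite{NS}, we call a domain in $\Sd$ hollow if its complement is disconnected.

\begin{theorem}
\label{Ttopology}
Suppose that $f:\Sd\to\Sd$ is uniformly quasiregular, and that $U$ is an invariant component of $F(f)$ in which $f$ is not injective. Then:
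\begin{enumerate}[(a)]
\item each compact subset of $U$ is mapped, by an iterate of $f$, into a subdomain of $U$ which is homeomorphic to a ball;
\item each reduced homology group $\widetilde H_j(U;\Q)$ is zero or has infinite dimension;
\item if $U$ is hollow, then it has infinitely many complementary components.
\end{enumerate}
\end{theorem}

Fletcher and Martin \cite{FM} proved that if $d\geq 3$ and the Julia set is a topological circle, then it contains no arc of bounded turning. They asked \cite[Question 10.2]{FM} whether it can be a topological circle at all. The following corollary shows that it cannot. Here the manifold is allowed to be wildly embedded.

\begin{corollary}
\label{Cmanifold}
Suppose that $f:\Sd\to\Sd$ is uniformly quasiregular, and that $J(f)$ is a closed orientable topological manifold. Then either $J(f)=\Sd$, or $J(f)$ is a rational homology sphere of dimension $d-1$.
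\end{corollary}

Both cases occur, by the examples of Mayer \cite{May}.

All these results rest on the next theorem. We write $B(a,r)$ for the open Euclidean ball with centre $a$ and radius $r$, and if $Q=B(a,r)$, then $LQ=B(a,Lr)$. Given a compact set $X\subset\R^d$ and $t>0$, we say that a set $W$ is \emph{$t$-confined} if for each $k\geq 0$ there exists $p\in X$ such that $f^k(W)\subset B(p,t)$.

\begin{theorem}
\label{Tenlarge}
Suppose that $f$ is uniformly quasiregular, that $X\subset\R^d$ is compact, and that $\eta>0$ is such that
\begin{equation}
\label{etaeq}
f \text{ is finite and injective in } B(p,3\eta), \qfor p\in X.
\end{equation}
Then for each $L>1$ there exists $N\in\N$ with the following property. If $Q_1,\ldots,Q_N$ are $\eta$-confined balls, and the sets
$$
f^k(Q_i), \qquad k\geq 0,\ 1\leq i\leq N,
$$
are pairwise disjoint, then at least one of the balls $LQ_i$ is $2\eta$-confined.
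\end{theorem}

The proof is a counting argument. We enlarge each of about $Nm$ balls along the orbits, and try to pull it back to its starting point. Each failure uses up a definite amount of volume. However, pull-backs of the same length share a fixed supply of volume, and there are only $m$ possible lengths. So $N$ is bounded. The use of disjoint orbits goes back to Denjoy. The idea of setting a finite total budget against the infinite hyperbolic size of a Fatou component is that of Ye \cite{Ye}; in our argument this infinite size appears as an infinite family of Whitney balls.

The paper is arranged as follows. Section~\ref{Sdefs} contains background material, and Section~\ref{Senlarge} the proof of Theorem~\ref{Tenlarge}. In Section~\ref{Smodel} we attach a model domain to a wandering or parabolic component, and use Theorem~\ref{Tenlarge} to show that this domain is $\R^d$. The remaining results are deduced in Section~\ref{Swandering} and Section~\ref{Srest}.

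\section{Quasiregular maps, distortion and limit functions}
\label{Sdefs}
Our references for quasiregular and quasiconformal maps are \cite{Ric} and \cite{Vai}. A continuous map $h\in W^{1,d}_{loc}(G,\R^d)$ of a domain $G\subset\R^d$ is \emph{$K$-quasiregular} if
$$
|Dh(x)|^d\leq KJ_h(x) \quad\text{and}\quad J_h(x)\leq K\min_{|v|=1}|Dh(x)v|^d \quad a.e.,
$$
where $J_h$ is the Jacobian determinant. The definition is extended to $\Sd$ by means of M\"obius maps. An injective $K$-quasiregular map is \emph{$K$-quasiconformal}, and then so is its inverse. If $h$ is $K$-quasiconformal and $E$ is a measurable subset of its domain, then
\begin{equation}
\label{voleq}
\int_E|Dh|^d\,dx\leq K|h(E)|,
\end{equation}
where $|\cdot|$ denotes Lebesgue measure.

Non-constant quasiregular maps are open and discrete. A locally uniform limit of $K$-quasiregular maps is $K$-quasiregular, and a uniformly bounded family of $K$-quasiregular maps is normal. In particular, every confined domain lies in $F(f)$.

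The following distortion estimate is a restatement of \cite[Theorem 18.1]{Vai}.
\begin{lemma}
\label{Ldist}
For each $L\geq 1$ there exists $\lambda=\lambda(L)>1$, depending only on $L$, $K$ and $d$, such that if $h:B(a,\lambda r)\to\R^d$ is $K$-quasiconformal, then
$$
h(B(a,\lambda r))\supset B\Big(h(a),\ L\max_{|x-a|\leq r}|h(x)-h(a)|\Big).
$$
\end{lemma}

We also need the standard compactness properties of quasiconformal maps; see \cite[Sections 17, 19--21 and 37]{Vai}.
\begin{lemma}
\label{Lcompact}
Suppose that $G\subset\R^d$ is a domain, and that the maps $h_k:G\to\R^d$ are $K$-quasiconformal.
\begin{enumerate}[(a)]
\item If $(u_k)$ and $(v_k)$ converge to distinct points of $G$, and $(h_k(u_k))$ and $(h_k(v_k))$ converge to distinct points of $\R^d$, then a subsequence of $(h_k)$ converges locally uniformly to a $K$-quasiconformal map $G\to\R^d$.
\item If $h_k\to h:G \to \R^d$ locally uniformly, then $h$ is constant or $K$-quasiconformal. In the second case each compact subset of $h(G)$ lies in $h_k(G)$ for all large $k$, and $h_k^{-1}\to h^{-1}$ uniformly on this subset.
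\end{enumerate}
Moreover, a family of $K$-quasiconformal maps $G \to \Sd$ which omit two fixed values is equicontinuous, and a quasiconformal map $\R^d\to\Sd$ omits exactly one value.
\end{lemma}

From now on $f$ is uniformly quasiregular. The sets $F(f)$ and $J(f)$ are completely invariant, and do not change if $f$ is replaced by an iterate. If $f$ is a map of $\Sd$, then $J(f)$ is infinite, and $f$ maps each component $U$ of $F(f)$ properly onto $U_1$. The next result is due to Hinkkanen, Martin and Mayer \cite[Propositions 4.6 and 4.9]{HMM}; we use it in the form given in \cite[Theorem 2.3]{FM}.
\begin{lemma}
\label{Lclass}
Suppose that $f$ is a map of $\Sd$, and that $U$ is an invariant component of $F(f)$. Then either the iterates converge locally uniformly in $U$ to a point of $U$, or $U$ is a parabolic basin, or $f:U\to U$ is a homeomorphism.
\end{lemma}

The last lemma of this section collects some well-known facts.
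\begin{lemma}
\label{Llimit}
No periodic point in $J(f)$ is a branch point. Suppose that $U$ is a wandering component or a parabolic basin, put $X=\omega(U)$, and assume that $\infty\notin X$ if $f$ is of transcendental type. Then $X$ is a compact subset of $J(f)$, $f(X)=X$, and every limit function of the iterates in any $U_l$ is a constant in $X$. If $U$ is a parabolic basin, then $f$ fixes each point of $X$, and $X\cap B_f=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $p$ is a periodic branch point; we may assume that $p\in\R^d$. Local indices multiply under composition, so some iterate $f^n$ fixes $p$ with local index greater than $K$. By \cite[Theorem III.4.7]{Ric} there is $\mu>1$ such that $|f^n(x)-p|=O(|x-p|^\mu)$ as $x\to p$. Hence $p\in F(f)$.

If the iterates had a non-constant limit function in $U_l$, then infinitely many of the sets $f^k(U_l)$ would have a point in common. So all limit functions in a wandering component are constant, and for a parabolic basin this holds by definition. Thus $X$ is the set of limit points of any one orbit in $U$. It is therefore compact, with $f(X)=X$, and it meets no component of $F(f)$. Finally, if $U$ is a parabolic basin, $x\in U$ and $f^{k_i}\to p$ in $U$, then $f(p)=\lim f^{k_i}(f(x))=p$.
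\end{proof}

\section{Proof of Theorem~\ref{Tenlarge}}
\label{Senlarge}
In this section $X$ and $\eta$ satisfy (\ref{etaeq}), and $C$ denotes a positive constant which depends only on $d$ and may change from line to line. We put
$$
V=\{x\in\R^d:\dist(x,X)<2\eta\} \quad\text{and}\quad q=d-\tfrac12 .
$$
Observe that every iterate of $f$ is injective, and so $K$-quasiconformal, in every $2\eta$-confined domain.

By compactness there exists $\delta\in(0,\eta)$ such that $|f(x)-f(a)|>\delta$ whenever $\dist(a,X)\leq\eta$ and $|x-a|=\eta$. Hence, if $\dist(a,X)<\eta$, there is a branch of the inverse of $f$,
$$
g_a:B(f(a),\delta)\to B(a,\eta)\subset V, \qquad g_a(f(a))=a.
$$

We first describe how a ball is pulled back along an orbit. Suppose that $a_0$ lies in an $\eta$-confined set $Q$, and write $a_j=f^j(a_0)$. Let $k\geq 1$ and $0<R\leq\delta/2$. Put $D_0=B(a_k,2R)$, and let $h_0$ be the identity map of $D_0$. For $j=1,\ldots,k$ in turn, let $D_j$ be the component containing $a_k$ of the open set
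$$
\{z\in D_{j-1}:h_{j-1}(z)\in B(a_{k-j+1},\delta)\},
$$
and put $h_j=g_{a_{k-j}}\circ h_{j-1}$ in $D_j$. Then $f^j\circ h_j$ is the identity, so $h_j$ is $K$-quasiconformal, and
\begin{equation}
\label{hjeq}
h_j(a_k)=a_{k-j}, \qquad h_j(D_j)\subset B(a_{k-j},\eta)\subset V.
\end{equation}
Moreover,
\begin{equation}
\label{backeq}
h_k(f^k(x))=x, \quad\text{if } x\in Q \text{ and } f^k(x)\in D_k.
\end{equation}
To see this, note that $h_j(f^k(x))$ and $f^{k-j}(x)$ lie in a common ball $B(p,2\eta)$, with $p\in X$. By (\ref{etaeq}) and induction on $j$, they are equal.

We say that $B(a_k,R)$ \emph{pulls back to $a_0$} if $B(a_k,R)\subset D_k$. The following lemma gives the cost of a failure to pull back.
\begin{lemma}
\label{Lcost}
Suppose that $B(a_k,R)$ does not pull back to $a_0$. If $w\geq 0$ is a measurable function such that $w\geq|Dh_j|$ a.e.\ in $D_j$, for $1\leq j\leq k$, then
$$
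\delta^q\leq CR^{q-d}\int_{B(a_k,2R)}w^q\,dx.
$$
\end{lemma}
\begin{proof}
For $R<t<2R$, write $S_t=\partial B(a_k,t)$, and let $j=j(t)$ be the largest index such that $\overline{B(a_k,t)}\subset D_j$. By assumption $j<k$. Hence the compact set $h_j(\overline{B(a_k,t)})$ is not contained in $B(a_{k-j},\delta)$. Since $t<\delta$, it follows that $j\geq 1$. This compact set contains $a_{k-j}$, and its boundary lies in $h_j(S_t)$. Thus
$$
\diam h_{j(t)}(S_t)\geq\delta.
$$
The function $j(t)$ takes finitely many values. So, for almost every $t$, the restriction of $h_{j(t)}$ to $S_t$ belongs to $W^{1,q}(S_t)$, and its derivative is bounded by $w$ almost everywhere on $S_t$. Since $q$ exceeds the dimension of $S_t$, Morrey's inequality gives
$$
\delta^q\leq Ct^{q-d+1}\int_{S_t}w^q\,d\sigma,
$$
where $\sigma$ is surface measure. The lemma follows by integrating over $R<t<2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tenlarge}]
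In the notation of Lemma~\ref{Ldist}, put $\lambda_1=\lambda(1)$ and $\Lambda=\lambda(L\lambda_1)$. Suppose that $Q_i=B(a_i,\rho_i)$, $1\leq i\leq N$, are $\eta$-confined balls whose forward images are pairwise disjoint, and that no $LQ_i$ is $2\eta$-confined. We shall show that
\begin{equation}
\label{Nbound}
N\leq CK\Lambda^d|V|\delta^{-d},
\end{equation}
which proves the theorem.

Write $a_{i,k}=f^k(a_i)$, and set
$$
s_{i,k}=\max_{|x-a_i|\leq\rho_i/\lambda_1}|f^k(x)-a_{i,k}|, \qquad Z_{i,k}=B(a_{i,k},s_{i,k}), \qquad R_{i,k}=\Lambda s_{i,k}.
$$
By Lemma~\ref{Ldist} we have $Z_{i,k}\subset f^k(Q_i)$. So the balls $Z_{i,k}$ are pairwise disjoint subsets of the bounded set $V$. In particular, $R_{i,k}\leq\delta/2$ for all large $k$.

Suppose that $B(a_{i,k},R_{i,k})$ pulls back to $a_i$, by maps $h_1,\ldots,h_k$. By (\ref{backeq}), the maximum of $|h_k-a_i|$ on $\overline{Z_{i,k}}$ is at least $\rho_i/\lambda_1$. Lemma~\ref{Ldist} and the choice of $\Lambda$ then give
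$$
h_k(B(a_{i,k},R_{i,k}))\supset LQ_i.
$$
We deduce from (\ref{hjeq}) that $f^j(LQ_i)\subset B(a_{i,j},\eta)$, for $0\leq j\leq k$. If this happened for infinitely many $k$, then $LQ_i$ would be $2\eta$-confined. Hence there exists $k_1\geq 1$ such that, for all $i$ and all $k\geq k_1$, we have $R_{i,k}\leq\delta/2$ and the ball $B(a_{i,k},R_{i,k})$ does not pull back to $a_i$.

Fix $m\geq k_1$, and consider the pairs $(i,k)$ with $1\leq i\leq N$ and $k_1\leq k\leq m$. Let $h_j^{i,k}:D_j^{i,k}\to V$, $1\leq j\leq k$, be the maps obtained by pulling back $B(a_{i,k},R_{i,k})$. For $1\leq j\leq m$ define
$$
w_j(z)=\max\{|Dh_j^{i,k}(z)|: k\geq j \text{ and } z\in D_j^{i,k}\},
$$
with $w_j(z)=0$ if there is no such pair. We claim that
\begin{equation}
\label{wjeq}
\int_{\R^d}w_j^d\,dx\leq K|V|.
\end{equation}
Indeed, up to a null set, we can split the union of the domains $D_j^{i,k}$ into disjoint measurable sets $E^{i,k}\subset D_j^{i,k}$ in which $w_j=|Dh_j^{i,k}|$. The sets $h_j^{i,k}(E^{i,k})$ lie in $V$. They are pairwise disjoint, because the single map $f^j$ sends them to the disjoint sets $E^{i,k}$. So (\ref{wjeq}) follows from (\ref{voleq}). With $w=\max_j w_j$, we obtain
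\begin{equation}
\label{weq}
\int_{\R^d}w^d\,dx\leq mK|V|.
\end{equation}

The enlarged balls may overlap heavily. We deal with this by means of the Hardy--Littlewood maximal operator $\mathcal M$, in the manner of Bojarski \cite{Boj}. If $z\in Z_{i,k}$, then $B(a_{i,k},2R_{i,k})\subset B(z,3R_{i,k})$, and so Lemma~\ref{Lcost} gives
$$
\delta^q\leq CR_{i,k}^q\,\mathcal M(w^q)(z).
$$
We raise this to the power $d/q$ and average over $Z_{i,k}$, to obtain
$$
\delta^d\leq C\Lambda^d\int_{Z_{i,k}}\big(\mathcal M(w^q)\big)^{d/q}\,dx.
$$
Now sum over all pairs $(i,k)$. The balls $Z_{i,k}$ are disjoint, and $\mathcal M$ is bounded on $L^{d/q}(\R^d)$ since $d/q>1$. Thus, by (\ref{weq}),
$$
N(m-k_1+1)\delta^d\leq C\Lambda^d\int_{\R^d}w^d\,dx\leq C\Lambda^dmK|V|.
$$
Dividing by $m$ and letting $m\to\infty$ gives (\ref{Nbound}).
\end{proof}

\section{The model domain}
\label{Smodel}
Throughout this section we make the following assumption.
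\begin{itemize}
\item[($*$)] The component $U$ is wandering or a parabolic basin, and $X=\omega(U)$ is a subset of $\R^d$ which does not meet $B_f$.
\end{itemize}
By Lemma~\ref{Llimit}, $X$ is compact and $f(X)=X$, so we can choose $\eta$ such that (\ref{etaeq}) holds. If $U$ is a parabolic basin, then each iterate of $f$ is the identity on $X$ and is locally injective at each point of $X$. Hence each iterate is injective in some neighbourhood of $X$. In this case we take $\eta$ so small that $f$ is injective in $V$.

Lemma~\ref{Llimit} also shows that
\begin{equation}
\label{eventually}
\text{if } G \text{ is relatively compact in } U_l, \text{ then } f^m(G) \text{ is } \eta\text{-confined for all large } m.
\end{equation}
After replacing $U$ by some $U_l$, we can therefore choose an $\eta$-confined ball $Q_0$ with $\overline{Q_0}\subset U$. Fix distinct points $x_0,y_0\in Q_0$, and put
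$$
x_k=f^k(x_0), \quad y_k=f^k(y_0), \quad r_k=|y_k-x_k|, \quad A_k(x)=\frac{x-x_k}{r_k}.
$$
Then $r_k>0$ and $r_k\to 0$. We rescale the iterates by the maps $A_k$. This follows the construction used in the plane by Baker and Pommerenke \cite{BP}; see also \cite{Cow}.

\begin{lemma}
\label{LPhi}
There is an infinite set $S\subset\N$ such that, for each $l\geq 0$, the maps $A_k\circ f^{k-l}$ converge locally uniformly in $U_l$, as $k\to\infty$ in $S$, to a non-constant quasiregular map $\Phi_l:U_l\to\R^d$. We have $\Phi_{l+1}\circ f=\Phi_l$, and $\Phi_l$ is $K$-quasiconformal in each $2\eta$-confined subdomain of $U_l$.
\end{lemma}
\begin{proof}
Let $G$ be a relatively compact subdomain of $U_l$ which contains $x_l$ and $y_l$, and choose $m$ as in (\ref{eventually}). The maps $A_k\circ f^{k-l-m}$ are $K$-quasiconformal in $f^m(G)$. They send $x_{l+m}$ to $0$, and $y_{l+m}$ to a point of the unit sphere. So Lemma~\ref{Lcompact}(a) applies along a subsequence of any given sequence. We obtain $S$ by exhausting each $U_l$ and using a diagonal argument. The functional equation is clear. The last statement follows from Lemma~\ref{Lcompact}(b), since $\Phi_l$ is discrete.
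\end{proof}

The domains $\Phi_l(U_l)$ increase with $l$. We call their union
$$
\Omega=\bigcup_{l\geq 0}\Phi_l(U_l)
$$
the \emph{model domain}. Each compact subset of $\Omega$ lies in $\Phi_l(G)$, for some $l$ and some relatively compact subdomain $G$ of $U_l$. Since $\Phi_l(G)=\Phi_{l+m}(f^m(G))$, we deduce from (\ref{eventually}) that
\begin{equation}
\label{cover}
\begin{gathered}
\text{each compact subset of } \Omega \text{ lies in } \Phi_l(W),\\
\text{for some } l \text{ and some } \eta\text{-confined domain } W\subset U_l.
\end{gathered}
\end{equation}

In the parabolic case we need to understand the map which $f$ induces on the model. We write $\Phi=\Phi_0$, and
$$
Y'=\{x\in U:f^k(x)\in V \text{ for all } k\geq 0\}.
$$
\begin{lemma}
\label{Lphi}
Suppose that $U$ is a parabolic basin. Then, after $S$ is replaced by a subset, there is a homeomorphism $\phi$ of $\R^d$ which satisfies parts (a) and (b) of Theorem~\ref{Tparabolic}, and $\Phi_l=\phi^{-l}\circ\Phi$, for $l\geq 0$. Moreover, $\Phi$ is injective in $Y'$.
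\end{lemma}
\begin{proof}
Put $\phi_k=A_k\circ f\circ A_k^{-1}$. Given $j\geq 1$ and $R>0$, the map $\phi_k^j$ is finite and $K$-quasiconformal in $B(0,R)$ for all large $k$, because $f^j$ is injective near $X$. As $k\to\infty$ in $S$, we have $A_k(y_k)\to\Phi(y_0)\ne 0$, and
$$
\phi_k(0)\to\Phi(x_1), \qquad \phi_k(A_k(y_k))\to\Phi(y_1).
$$
These two limits are distinct, since $\Phi$ is injective in $f(Q_0)$. By Lemma~\ref{Lcompact} we may assume that $\phi_k$ converges locally uniformly, along $S$, to a quasiconformal homeomorphism $\phi$ of $\R^d$. Then $\phi_k^j\to\phi^j$, so $\phi^j$ and its inverse are $K$-quasiconformal. The identities $\phi\circ\Phi=\Phi\circ f$ and $\phi^l\circ\Phi_l=\Phi$ follow by taking limits.

Suppose that $a,b\in Y'$ and $\Phi(a)=\Phi(b)$. For large $m$, the points $f^m(a)$ and $f^m(b)$ lie in a common $\eta$-confined subdomain of $U$, and they have the same image under $\Phi$. Hence they are equal. Since $f$ is injective in $V$, it follows that $a=b$.

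It remains to show that $\phi^j\to\infty$ locally uniformly as $|j|\to\infty$. If not, then there are integers $j_i$, with $|j_i|\to\infty$, and a bounded sequence $(z_i)$ such that $(\phi^{j_i}(z_i))$ is bounded. Let $t_i$ be the maximum of $|\phi^{j_i}(z)-\phi^{j_i}(z_i)|$ for $|z-z_i|=1$. By Lemma~\ref{Lcompact}, we may assume that the maps $(\phi^{j_i}-\phi^{j_i}(z_i))/t_i$ converge to a homeomorphism of $\R^d$, that $(\phi^{j_i}(z_i))$ converges, and that $t_i\to t\in[0,\infty]$.

Suppose first that $0<t<\infty$, so that $\phi^{j_i}$ converges to a homeomorphism. Taking differences of the $j_i$, we find positive integers $n_i\to\infty$ such that
$$
\Phi(x_{n_i})=\phi^{n_i}(0)\to 0=\Phi(x_0).
$$
Since $\Phi$ is open, and is injective in $Y'$, which contains $Q_0$ and each $x_n$, it follows that $x_{n_i}\in Q_0$ for large $i$. This is impossible, as $\overline{Q_0}\cap X=\emptyset$.

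Hence $t=0$ or $t=\infty$, and one of the sequences $(\phi^{j_i})$ and $(\phi^{-j_i})$ converges locally uniformly to a finite constant. So there exist $j\geq 1$ and a ball $B=B(0,R)$ such that either $\phi^j(\overline B)\subset B$ or $\overline B\subset\phi^j(B)$. Put $B_k=B(x_k,Rr_k)$, and let $k\in S$ be large.

In the first case $f^j(\overline{B_k})\subset B_k$. Then $B_k\subset F(f)$, and so $B_k\subset U$. The points $x_{k+nj}$, $n\geq 1$, now lie in the compact subset $f^j(\overline{B_k})$ of $U$, which is a contradiction.

In the second case $B_k\subset f^j(B_k)$, by Lemma~\ref{Lcompact}(b). Let $V'$ be a neighbourhood of $X$ in which $f^j$ is injective, and choose $n_0$ such that $x_n\in V'$, for $n\geq n_0$. We may assume that $B_k\subset V'$. If $x_n\in B_k$ and $n\geq n_0+j$, then it follows that $x_{n-j}\in B_k$. Hence $B_k$ contains one of the points $x_{n_0},\ldots,x_{n_0+j-1}$. Letting $k\to\infty$, we find that one of these points lies in $X$. This is again a contradiction.
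\end{proof}

We can now apply Theorem~\ref{Tenlarge}.
\begin{lemma}
\label{LOmega}
Under the assumption $(*)$, we have $\Omega=\R^d$.
\end{lemma}
\begin{proof}
Suppose that $\Omega$ has a boundary point $b\in\R^d$, and let $O$ be a ball with centre $b$. If $U$ is a parabolic basin, then by Lemma~\ref{Lphi} we can choose $O$ so small that the sets $\phi^k(O)$, $k\in\mathbb Z$, are pairwise disjoint.

Let $N$ be given by Theorem~\ref{Tenlarge}, with $L=\lambda(3)$. By taking points of $\Omega$ which approach $b$ sufficiently quickly, we can find $b_1,\ldots,b_N\in\Omega$ such that the balls
$$
\Delta_i=B(b_i,\rho_i), \qquad \rho_i=\tfrac12\dist(b_i,\partial\Omega),
$$
are pairwise disjoint and lie in $O$. By (\ref{cover}), there exist $l$ and an $\eta$-confined domain $W\subset U_l$ such that $\Phi_l(W)$ contains each $\overline{\Delta_i}$. Let $\psi$ be the inverse of $\Phi_l|_W$, and let $Q_i$ be the largest ball with centre $\psi(b_i)$ which lies in $\psi(\Delta_i)$. Then $Q_i$ is $\eta$-confined, and
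\begin{equation}
\label{toucheq}
\max_{x\in\overline{Q_i}}|\Phi_l(x)-b_i|=\rho_i.
\end{equation}

The sets $f^k(Q_i)$ are pairwise disjoint. If $U$ is wandering, this holds because $f^k$ is injective in $W$ and $f^k(W)\subset U_{l+k}$. If $U$ is a parabolic basin, it holds because $\Phi_l(f^k(Q_i))\subset\phi^k(\Delta_i)$.

By Theorem~\ref{Tenlarge}, some ball $LQ_i$ is $2\eta$-confined. This ball lies in $F(f)$, and hence in $U_l$, and $\Phi_l$ is $K$-quasiconformal there. It follows from (\ref{toucheq}) and Lemma~\ref{Ldist} that
$$
\Omega\supset\Phi_l(LQ_i)\supset B(b_i,3\rho_i).
$$
This contradicts the definition of $\rho_i$.
\end{proof}

\section{Proofs of Theorem~\ref{Twandering} and Corollary~\ref{Cwandering}}
\label{Swandering}
The first lemma contains the main part of Theorem~\ref{Twandering}.
\begin{lemma}
\label{Lnowander}
No wandering component satisfies $(*)$.
\end{lemma}
\begin{proof}
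Suppose that $U$ is wandering and satisfies $(*)$. We keep the notation of the last two sections. The sets $U_l\cap V$ are pairwise disjoint. So, given $\epsilon>0$, we can choose $n$ such that
$$
\sum_{l\geq n}|U_l\cap V|<\epsilon.
$$
Choose $L>\max\{1,\eta/r_n\}$, and put $\Lambda=\lambda(L)$. By Lemma~\ref{LOmega} and (\ref{cover}), there exist $l$ and an $\eta$-confined domain $W\subset U_l$ such that $\Phi_l(W)\supset\overline{B(0,2\Lambda)}$. By Lemma~\ref{Lcompact}(b), we have
$$
B(x_k,2\Lambda r_k)\subset f^{k-l}(W)\subset U_k,
$$
for all large $k\in S$. Fix such a $k$, with $k>n$ and $R=\Lambda r_k\leq\delta/2$.

We pull back $B(x_k,R)$ along the orbit $x_n,\ldots,x_k$, and obtain maps $h_j:D_j\to V$, $1\leq j\leq k-n$. The set $h_j(D_j)$ is a connected subset of $F(f)$ which contains $x_{k-j}$, so it lies in $U_{k-j}\cap V$. Let $w$ be the maximum of the functions $|Dh_j|$, each extended by zero outside $D_j$. If $B(x_k,R)$ does not pull back to $x_n$, then Lemma~\ref{Lcost}, H\"older's inequality and (\ref{voleq}) give
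$$
\delta^d\leq C\int_{\R^d}w^d\,dx\leq CK\sum_{j=1}^{k-n}|h_j(D_j)|<CK\epsilon.
$$
This is impossible if $\epsilon$ was chosen sufficiently small.

Hence $h=h_{k-n}$ is defined in $B(x_k,\Lambda r_k)$, and maps this ball into $B(x_n,\eta)$. We have $h(x_k)=x_n$ and, by (\ref{backeq}), $h(y_k)=y_n$. Lemma~\ref{Ldist} now shows that the image of the ball contains $B(x_n,Lr_n)$. This contradicts the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Twandering}]
Part (b) is immediate from Lemma~\ref{Lnowander}. For part (a), we conjugate $f$ by a M\"obius map so that $\infty\in F(f)$. Then $X=\omega(U)\subset\R^d$, and Lemma~\ref{Lnowander} shows that $X$ meets $B_f$. It is therefore enough to prove that $X\subset P_\infty(f)$. This step is a version of a familiar argument in the plane; compare \cite{BHKMT}.

Suppose that $p\in X\setminus P_\infty(f)$. Then there exist $m\geq 1$ and a neighbourhood of $p$ which does not meet $f^k(B_f)$, for $k\geq m$. Choose $p'\in X$ with $f^m(p')=p$. There is a ball $B$ with centre $p'$ which does not meet $f^k(B_f)$, for any $k\geq 0$. So every iterate of $f$ is a covering over $B$.

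Let $Q$ be a ball with $\overline Q\subset U$. There are $k_i\to\infty$ such that $f^{k_i}(Q)\subset B$ and $f^{k_i}\to p'$ uniformly in $Q$. Let $h_i:B\to\Sd$ be the branch of the inverse of $f^{k_i}$ for which $h_i\circ f^{k_i}$ is the identity in $Q$. The maps $h_i$ are not equicontinuous at $p'$. However, they are $K$-quasiconformal and omit $B_f$. This set has at least two points, since otherwise $f$ would be a covering over a simply connected domain whose preimage is connected and dense, and so would have degree one. This contradicts Lemma~\ref{Lcompact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cwandering}]
If an orbit in a wandering component $U$ converges to a periodic cycle, then $\omega(U)$ is equal to this cycle. By Lemma~\ref{Llimit}, the cycle lies in $J(f)$ and contains no branch point, which contradicts Theorem~\ref{Twandering}. The second statement follows from Theorem~\ref{Twandering}(a), since $\omega(U)\subset J(f)$.
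\end{proof}

\section{Proofs of Theorem~\ref{Tparabolic}, Theorem~\ref{Ttopology} and Corollary~\ref{Cmanifold}}
\label{Srest}
\begin{proof}[Proof of Theorem~\ref{Tparabolic}]
If $f$ is a map of $\Sd$, then we may assume that $\infty\in F(f)$. In either case $U$ satisfies $(*)$, by Lemma~\ref{Llimit}. Parts (a) and (b) are given by Lemma~\ref{Lphi}.

It follows from (\ref{eventually}) that $Y'$ is open, and that each compact subset of $U$ is mapped into $Y'$ by all high iterates of $f$. Let $\gamma$ be a path in $U$ from $x_0$ to $x_1$. For large $m$ the connected set $\bigcup_{k\geq m}f^k(\gamma)$ lies in $Y'$, and we let $Y$ be the component of $Y'$ which contains it. Then $f(Y)\subset Y$, and part (c) follows from Lemma~\ref{Lphi}.

Each compact subset of $U$ lies in a compact connected subset of $U$ which contains $x_0$, and so it is mapped into $Y$ by an iterate of $f$. If $E\subset\R^d$ is compact then, by Lemma~\ref{LOmega}, there exist $l$ and a compact set $G\subset U$ such that $E\subset\Phi_l(G)$. Hence
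$$
\phi^{l+m}(E)\subset\Phi(f^m(G))\subset\Phi(Y),
$$
for all large $m$. This proves part (d).

We note the following consequence. Suppose that $G\subset U$ is compact, and let $B$ be a ball which contains $\Phi(G)$. For all large $k$ we have $f^k(G)\subset Y$ and $\phi^k(B)\subset\Phi(Y)$. Therefore
\begin{equation}
\label{balleq}
f^k(G)\subset(\Phi|_Y)^{-1}(\phi^k(B)),
\end{equation}
and the right-hand side is a subdomain of $U$ which is homeomorphic to a ball.

Now suppose that $f$ is a map of $\Sd$. Then $f(U)=U$, so $\phi(\Phi(U))=\Phi(U)$, and thus $\Phi(U)=\Omega=\R^d$. If $U$ contains no branch point, then $f:U\to U$ is a covering, and so is injective on the fundamental group. By (\ref{balleq}), every loop in $U$ has a contractible iterated image. Hence $U$ is simply connected, and $f$ is injective in $U$. It follows from parts (b), (c) and (d) that $\Phi$ is injective. So $\Phi^{-1}$ is a quasiconformal map of $\R^d$ onto $U$, and the complement of $U$ is a single point. This is impossible, since $J(f)$ is infinite.
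\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttopology}]
By Lemma~\ref{Lclass}, either the iterates converge to a point of $U$, or $U$ is a parabolic basin. Part (a) is clear in the first case, and is given by (\ref{balleq}) in the second.

For part (b), we may assume that $j\geq 1$. By part (a), each class in $H_j(U;\Q)$ is sent to zero by some power of $f_*$. On the other hand, $f:U\to U$ is a proper map of an oriented manifold, of some degree $D\geq 1$. For each compactly supported class $\alpha\in H_c^{d-j}(U;\Q)$ we have
$$
f_*(f^*\alpha\frown[U])=D\,(\alpha\frown[U]).
$$
So, by Poincar\'e duality, $f_*$ is surjective on $H_j(U;\Q)$. If this space has finite dimension, then $f_*$ is both nilpotent and surjective, and the space is zero.

Finally, if $\Sd\setminus U$ has exactly $n$ components, where $n<\infty$, then $H_{d-1}(U;\Q)$ has dimension $n-1$, by Alexander duality. Thus part (c) follows from part (b).
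\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cmanifold}]
Suppose that $J(f)\ne\Sd$, and let $n$ be the dimension of $J(f)$. Then $n\leq d-1$, by invariance of domain, and $n\geq 1$ because $J(f)$ is infinite. Alexander duality gives
\begin{equation}
\label{alexander}
\widetilde H^{j}(J(f);\Q)\cong\widetilde H_{d-1-j}(F(f);\Q), \qfor 0\leq j\leq d-1,
\end{equation}
and these spaces have finite dimension. In particular $F(f)$ has finitely many components. Since $f$ is surjective, it permutes them. After replacing $f$ by an iterate, we may assume that $f^{-1}(U)=U$ for every component $U$. Then $f$ is not injective in any component. By Theorem~\ref{Ttopology}(b), all the reduced rational homology groups of each component are zero.

It now follows from (\ref{alexander}) that $\widetilde H^j(J(f);\Q)=0$, for $0\leq j\leq d-2$. So $J(f)$ is connected and, being orientable, has $H^n(J(f);\Q)\cong\Q$. Hence $n=d-1$, and $J(f)$ is a rational homology sphere.
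\end{proof}

\end{document}
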